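\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title{$U(m,m)$-Higgs bundles as factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schaposnik's classification of $U(m,m)$-Higgs bundles with smooth spectral curve. Such a Higgs bundle is a factorisation of a $K^2$-twisted Higgs field, and the factorisations can be read off from the matrix $\diag(1,\dots,1,z^k)$.
\end{abstract}
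\maketitle

Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$, with canonical bundle $K$. By \cite{H2,BNR}, a Higgs bundle on $\Sigma$ with smooth spectral curve amounts to a line bundle on that curve. For the real form $U(m,m)$, whose Higgs bundles were studied in \cite{MX,BGG}, the analogous description is due to Schaposnik \cite{Sch}, and it has since been recovered within several more general theories \cite{HM,LP,FP}. This note shows that the part of the description which is specific to $U(m,m)$ comes down to one local computation on $\Sigma$.

\begin{definition}\label{def}
A $U(m,m)$-Higgs bundle consists of holomorphic vector bundles $W_1,W_2$ of rank $m$ on $\Sigma$ and holomorphic maps $\gamma:W_1\to W_2\otimes K$ and $\beta:W_2\to W_1\otimes K$. We write it as $(V,\Phi)$, with
\[
V=W_1\oplus W_2,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}.
\]
An isomorphism is a pair of isomorphisms $W_i\to W_i'$ commuting with the two maps.
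\end{definition}

Omitting identity maps of $K$ from the notation, put $\theta:=\beta\gamma:W_1\to W_1\otimes K^2$. Its characteristic polynomial $p(\xi)=\det(\xi-\theta)$ cuts out an $m$-fold cover $\bar\pi:\bar S\to\Sigma$ in the total space of $K^2$:
\begin{equation}\label{curve}
p(\xi)=\xi^m+a_1\xi^{m-1}+\dots+a_m=0,\qquad a_i\in H^0(\Sigma,K^{2i}).
\end{equation}
The block determinant formula gives $\det(\eta-\Phi)=p(\eta^2)$, so the spectral curve $S$ of $\Phi$, in the total space of $K$, has equation $p(\eta^2)=0$. After recalling what is needed about these curves in Section \ref{curves}, we list the factorisations of $\theta$ in Section \ref{factor} (Proposition \ref{key}) and deduce the classification:

\medskip
\noindent\textbf{Theorem \ref{main}.} {\itshape For any integers $w_1,w_2$, the isomorphism classes of $U(m,m)$-Higgs bundles with $\deg W_i=w_i$ and $S$ smooth are in bijection with the triples $(\bar S,E_+,D)$ consisting of
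\begin{itemize}
\item a smooth curve $\bar S$ of the form \eqref{curve}, for which $a_m$ has only simple zeros;
\item a class $E_+\in\Pic(\bar S)$ of degree $w_1+(2m^2-2m)(g-1)$;
\item a divisor $0\leq D\leq\dv(a_m)$ on $\Sigma$ of degree $M=w_2-w_1+2m(g-1)$.
\end{itemize}
The bijection persists if, on both sides, the conditions on the curves are weakened to: $\bar S$ is smooth and $a_m\not\equiv0$.}
\medskip

The first assertion, for $w_1>w_2$, is the main theorem of \cite{Sch}. That paper regards $U(m,m)$-Higgs bundles as $GL(2m,\C)$-Higgs bundles, and we check in Section \ref{forget} that for $w_1>w_2$ this gives the same isomorphism classes. The condition of simple zeros is not displayed in the statement in \cite{Sch}, but it follows from the standing assumption there that $S$ is smooth (see Remark \ref{simple}). The second assertion accounts for the triples in which $a_m$ has multiple zeros.

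The proof in \cite{Sch} lifts the involution $\eta\mapsto-\eta$ to a line bundle on $S$, computes degrees by the holomorphic Lefschetz formula, and inverts the construction through a second spectral correspondence, for the cover $S\to\bar S$. Hameister and Morrissey \cite{HM} use the regular quotient of a symmetric pair, while Fr\"uh and Pe\'on-Nieto \cite{FP} use equivariant sheaves and cameral data. The closest approach to ours is that of Lee and Pe\'on-Nieto \cite[Theorem 1.1]{LP}, who also avoid $S$. They lift the whole diagram $(W_1,W_2,\beta,\gamma)$ to the total space of $K^2$ by means of a sheaf of path algebras, which in our case yields two line bundles on $\bar S$ and two maps with composite $\xi$. Even without the path algebras, that route to the theorem requires the spectral correspondence for both bundles and for the maps between them, and then a transfer of divisors from $\bar S$ to $\Sigma$. Here $W_2$, $\beta$, $\gamma$ and $D$ never leave $\Sigma$. The classical correspondence is applied once, to the isomorphism class of $(W_1,\theta)$, and $M$ is just the number of zeros of $\det\gamma$.

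The ingredients have precedents. Using the divisor of $\gamma$ as a parameter is Hitchin's idea for $m=1$ \cite[\S10]{H1}. The pair $(W_1,\theta)$ appears in a remark of \cite{Sch}, and passing to a $K^2$-twisted pair, with $W_2\otimes K$ viewed as a modification of $W_1$, is in the spirit of the work on large and maximal Toledo invariant in \cite{MX,BGG}. Baraglia and Schaposnik \cite[\S3.2]{BS} observe that exactly one of $\beta,\gamma$ degenerates at a simple zero of $a_m$. Our point is that these choices can be made freely and reconstruct $(W_2,\beta,\gamma)$ directly.

\section{THE SPECTRAL CURVES}\label{curves}

We call $S$ or $\bar S$ smooth if the differential of its local equation vanishes nowhere on it. The curves are always taken with their embeddings, so that giving $\bar S$ is the same as giving $a_1,\dots,a_m$.

Suppose that $\bar S$ is smooth. Since $\bar\pi_*\CO_{\bar S}=\bigoplus_{i=0}^{m-1}K^{-2i}$ has only constant sections, $\bar S$ is connected, and hence irreducible. The one result on spectral data that we use is the classical correspondence \cite[Proposition 3.6]{BNR}:
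\begin{quote}
{\itshape The map $E\mapsto(\bar\pi_*E,\bar\pi_*\xi)$ is a bijection from $\Pic(\bar S)$ to the isomorphism classes of pairs $(W,\theta)$, where $W$ is a vector bundle of rank $m$ and $\theta:W\to W\otimes K^2$ has characteristic polynomial $p$.}
\end{quote}
We recall the reason. By Cayley--Hamilton, $\theta$ makes $W$ a module over $\bar\pi_*\CO_{\bar S}$, which is locally $\CO_\Sigma[\xi]/(p)$. The resulting sheaf on $\bar S$ is torsion free of rank one, and so is a line bundle. Conversely, a line bundle is trivial over the preimage of a small disc, and multiplication by $\xi$ on $\CO_\Sigma[\xi]/(p)$ has characteristic polynomial $p$.

As $\bar\pi_*$ preserves Euler characteristics, Riemann--Roch gives, for $W=\bar\pi_*E$,
\begin{equation}\label{degE}
\deg E=\chi(E)-\chi(\CO_{\bar S})=\deg W-\deg\bar\pi_*\CO_{\bar S}=\deg W+(2m^2-2m)(g-1).
\end{equation}

We also need two standard consequences of the Jacobian criterion (compare \cite[\S2.4, \S3.2]{BS}).

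\begin{proposition}\label{smooth}
Let $\theta:W\to W\otimes K^2$ have characteristic polynomial $p$.
\begin{itemize}
\item[(a)] The curve $S$ is smooth if and only if $\bar S$ is smooth and $a_m$ has only simple zeros.
\item[(b)] If $\bar S$ is smooth, then $\dim\ker\theta(x)\leq1$ for every $x\in\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Away from the zero sections, $\eta\mapsto\eta^2$ is an unramified covering, so there $S$ is smooth exactly when $\bar S$ is. Both curves meet the zero section at the zeros $x$ of $a_m$. For a local coordinate $z$ at such a point, the differential of $p(\eta^2)$ is $a_m'(x)\,dz$. If this is non-zero, then so is the differential of $p(\xi)$, which has the same $dz$ component.

(b) Otherwise, in a suitable frame, two columns of $\xi-\theta$ vanish at the point $(x,0)$. The determinant $p$ then vanishes there to order at least two.
\end{proof}

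\begin{remark}\label{simple}
Smoothness of $\bar S$ alone does not force $a_m$ to have simple zeros, although this is asserted in the proof in \cite{Sch}. For $m=1$ the curve $\bar S$ is the graph of $-a_1$, which is always smooth. This is why we make the condition explicit in Theorem \ref{main}.
\end{remark}

\section{FACTORISATIONS OF THE TWISTED HIGGS FIELD}\label{factor}

To recover a $U(m,m)$-Higgs bundle from $(W_1,\theta)$ is to factor $\theta$ through a vector bundle $F=W_2\otimes K$ of rank $m$:
\[
W_1\xrightarrow{\ \gamma\ }F\xrightarrow{\ \beta\ }W_1\otimes K^2 .
\]
Two factorisations are equivalent if some isomorphism $F\to F'$ commutes with both maps.

\begin{proposition}\label{key}
Suppose that $\det\theta\not\equiv0$ and that $\dim\ker\theta(x)\leq1$ for all $x\in\Sigma$. Then $D=\dv(\det\gamma)$ defines a bijection from the equivalence classes of factorisations of $\theta$ to the divisors $0\leq D\leq\dv(\det\theta)$.
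\end{proposition}

\begin{proof}
Since $\det\beta\cdot\det\gamma\not\equiv0$, the sheaf map $\beta$ is injective. Replacing $F$ by its image, we see that an equivalence class of factorisations is the same thing as a locally free subsheaf
\[
\theta(W_1)\subset F\subset W_1\otimes K^2,
\]
with $\beta$ the inclusion and $\gamma$ given by $\theta$. The two outer sheaves agree away from the finitely many zeros of $\det\theta$, so $F$ is specified by choosing its stalk at each zero independently.

Let $x$ be a zero of order $k$, with local coordinate $z$ centred at $x$. Some minor of $\theta$ of size $m-1$ is invertible near $x$, so row and column operations give frames of $W_1$ and $W_1\otimes K^2$ in which $\theta=\diag(1,\dots,1,z^k)$. The modules between $\CO_x^{m-1}\oplus z^k\CO_x$ and $\CO_x^m$ correspond to the ideals of $\CO_x$ containing $z^k$. They are therefore the free modules
\[
F_x=\CO_x^{m-1}\oplus z^{k-j}\CO_x,\qquad j=0,1,\dots,k.
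\]
In the evident basis of $F_x$ we have $\gamma=\diag(1,\dots,1,z^j)$, so $j$ is the multiplicity of $x$ in $D$.
\end{proof}

The classification is now immediate.

\begin{theorem}\label{main}
For any integers $w_1,w_2$, the isomorphism classes of $U(m,m)$-Higgs bundles with $\deg W_i=w_i$ and $S$ smooth are in bijection with the triples $(\bar S,E_+,D)$ consisting of
\begin{itemize}
\item a smooth curve $\bar S$ of the form \eqref{curve}, for which $a_m$ has only simple zeros;
\item a class $E_+\in\Pic(\bar S)$ of degree $w_1+(2m^2-2m)(g-1)$;
\item a divisor $0\leq D\leq\dv(a_m)$ on $\Sigma$ of degree $M=w_2-w_1+2m(g-1)$.
\end{itemize}
The bijection persists if, on both sides, the conditions on the curves are weakened to: $\bar S$ is smooth and $a_m\not\equiv0$.
\end{theorem}

\begin{proof}
Fix a smooth $\bar S$ with $a_m\not\equiv0$. To a $U(m,m)$-Higgs bundle with this curve, assign the line bundle $E_+$ corresponding to $(W_1,\theta)$ and the divisor $D=\dv(\det\gamma)$. Both depend only on its isomorphism class.

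Conversely, each $E_+\in\Pic(\bar S)$ arises from exactly one pair $(W_1,\theta)$ up to isomorphism. Since $\det\theta=(-1)^ma_m$, Proposition \ref{smooth}(b) shows that Proposition \ref{key} applies to this pair. So the divisors which occur are precisely those with $0\leq D\leq\dv(a_m)$, and each of them determines $(W_2,\beta,\gamma)$ up to isomorphism. The assignment is therefore bijective.

The degree of $E_+$ is given by \eqref{degE}. As $\det\gamma$ is a section of $\det W_1^*\otimes\det W_2\otimes K^m$, we have
\[
\deg D=\deg W_2-\deg W_1+2m(g-1).
\]
Thus $E_+$ and $D$ have the stated degrees exactly when $\deg W_i=w_i$ for $i=1,2$. Letting $\bar S$ vary gives the second assertion, and by Proposition \ref{smooth}(a) it restricts to the first.
\end{proof}

\begin{remark}
These are the same triples as in \cite{Sch}. There $V$ is the direct image of a line bundle $E$ on $S$, the involution of $S$ is lifted to $E$ so as to act by $+1$ on $W_1$ and by $-1$ on $W_2$, and $E_+$ is the invariant direct image of $E$ on $\bar S$. Since $\eta^2$ acts on $W_1$ as $\theta$, this is our $E_+$. The fibre of $E$ at the fixed point over a zero $x$ of $a_m$ is, up to a twist by $K$,
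\[
\coker\Phi(x)=\coker\beta(x)\oplus\coker\gamma(x).
\]
So the involution acts on it by $-1$ exactly when $\det\gamma(x)=0$, and the divisors agree too.
\end{remark}

\begin{remark}
The bounds $0\leq\deg D\leq4m(g-1)$ give the Milnor--Wood inequality $|w_1-w_2|\leq2m(g-1)$ for these Higgs bundles. The case $D=0$ is the choice $F=\theta(W_1)$, for which $\gamma$ is an isomorphism and only the twisted pair remains, as in the Cayley correspondence \cite{BGG}.
\end{remark}

\section{\texorpdfstring{THE UNDERLYING $GL(2m,\C)$-HIGGS BUNDLES}{The underlying GL(2m,C)-Higgs bundles}}\label{forget}

The inequality $w_1>w_2$ has played no part so far. It is needed when one allows all isomorphisms of the pairs $(V,\Phi)$, without asking that they respect the summands. The next proposition shows that for $w_1>w_2$, Theorem \ref{main} holds with this convention as well.

\begin{proposition}\label{iso}
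Let $(V,\Phi)$ and $(V',\Phi')$ be $U(m,m)$-Higgs bundles with $\bar S$ smooth and $a_m\not\equiv0$, such that $\deg W_1>\deg W_2$ and $\deg W_1'>\deg W_2'$. Then every isomorphism $f:V\to V'$ with $f\Phi=\Phi'f$ maps $W_i$ onto $W_i'$ for $i=1,2$.
\end{proposition}

\begin{proof}
Let $u:W_1\to W_2'$ be the corresponding block of $f$. As $\deg W_1>\frac12\deg V>\deg W_2'$, we have $\det u=0$, so the kernel sheaf of $u$ is a non-zero subbundle of $W_1$. It is $\theta$-invariant, because $f$ intertwines $\Phi^2$ and $(\Phi')^2$, which are block diagonal. A non-zero proper invariant subbundle would give a non-trivial factorisation of $p$, whereas $\bar S$ is smooth and irreducible. Hence $u=0$, that is, $f(W_1)\subset W_1'$.

It follows that $f\gamma(W_1)=\Phi'f(W_1)\subset W_2'\otimes K$. Since $\gamma$ is generically surjective, $f(W_2)\subset W_2'$. So $f$ is block diagonal, and both its blocks are invertible.
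\end{proof}

\begin{remark}
Suppose that $w_1=w_2$ and $S$ is smooth. Exchanging $W_1$ and $W_2$ preserves the pair $(V,\Phi)$ and the degrees, but replaces $D$ by $\dv(\det\beta)=\dv(a_m)-D$. This differs from $D$, because $\dv(a_m)$ is reduced and non-zero. Two distinct triples then give the same $GL(2m,\C)$-Higgs bundle, which is the failure in equal degrees noted in \cite{Sch}. With the isomorphisms of Definition \ref{def} there is no exception.
\end{remark}

\end{document}
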